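# A short proof that weakly almost-Fuchsian manifolds are nearly-Fuchsian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen, Schlenker and Seppi proved that a closed minimal surface with principal curvatures in $[-1,1]$ in a hyperbolic three-manifold can be perturbed to a surface with principal curvatures in $(-1,1)$. We give a short, self-contained proof. The perturbation is the real part of an explicit holomorphic function, and it works because the mean of a non-constant unit vector has length less than one.

## 1. Introduction

We give a simpler proof of the following result.

**Theorem** (Nguyen–Schlenker–Seppi [NSS, Theorem 1.1]). *Let $\Sigma$ be a closed, orientable, two-sided, embedded minimal surface in a hyperbolic three-manifold $M$, with principal curvatures in $[-1,1]$. Then every neighbourhood of $\Sigma$ contains a closed embedded surface with principal curvatures in $(-1,1)$.*

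Nothing is assumed about the topology or completeness of $M$. The new surface is a normal graph over $\Sigma$.

**Previous work.** A complete hyperbolic manifold homeomorphic to $S\times\mathbb R$, with $S$ closed, is *weakly almost-Fuchsian* if it contains such a minimal surface homotopic to $S\times\{0\}$. Uhlenbeck's paper [U] left open whether these manifolds are quasi-Fuchsian. Huang and Lowe [HL] proved that they are geometrically finite, and that they are quasi-Fuchsian if they have no accidental parabolics. In [NSS] the Theorem is used to answer the question affirmatively, and to disprove the conjecture that nearly-Fuchsian manifolds are almost-Fuchsian. To my knowledge, the proof in [NSS] is the only previous one.

**What is taken from [NSS].** We follow their strategy, although we assume none of their results. One studies the set $Z$ where the principal curvatures are $\pm1$, in the flat coordinates of the Hopf differential. One shows that $Z$ consists of points and circles and contains no straight segment. One then finds a normal variation that improves both principal curvatures along $Z$. In particular, the statements of Lemmas 1 and 2 below are due to [NSS].

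**What is new.** The two long steps of that proof are replaced by short ones.

1. *One formula gives the variation* (Lemma 3). In [NSS, §4], the equations $f_{xx}=-1$, $f_{yy}=1$ are solved along each circle, with cases according to its holonomy. The main case requires constructing an interpolating Hessian under two integral constraints, integrating it, and gluing. We ask only for the signs $f_{xx}<0<f_{yy}$, and we take $f$ harmonic near $Z$, so that the two conditions become one. Formula (4) solves this condition for every holonomy at once.

2. *A first integral excludes straight segments* (Lemma 2). In [NSS, §3.2], a model minimal surface is constructed and proved complete. A proper-embedding theorem and analytic continuation in $\mathbb H^3$ then identify it with the universal cover of $\Sigma$. We keep their starting point, uniqueness in the Cauchy problem, and replace the rest by the scalar identity (3) on $\Sigma$ itself.

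We also dispense with Łojasiewicz's structure theorem, which [NSS] use for Lemma 1.

Besides elementary differential geometry and the basic properties of analytic functions, we use two classical facts.

* The second fundamental form of an oriented minimal surface in a hyperbolic three-manifold is the real part of a holomorphic quadratic differential. This is the Codazzi equation; see [H, U].
* Smooth solutions of $u_{xx}+u_{yy}=F(u)$, with $F$ real analytic, are real analytic [Mo].

## 2. The set where the principal curvatures are $\pm1$

We may assume that $\Sigma$ is connected. Let $g$ be its metric, $\nu$ a unit normal, and $B=-\nabla\nu$ its shape operator. The eigenvalues of $B$ are $\pm\lambda$, with $0\le\lambda\le1$. Put $Z=\{\lambda=1\}$. If $Z$ is empty there is nothing to prove, so assume that it is not.

The second fundamental form is then $\operatorname{Re}q$ for a holomorphic quadratic differential $q\not\equiv0$. Removing the finitely many zeros of $q$ leaves a connected surface $\Sigma^*\supset Z$. Near each point of $\Sigma^*$, a primitive of $\sqrt q$ gives a *flat coordinate* $z=x+iy$, in which $q=dz^2$. It is unique up to $z\mapsto\pm z+c$. In a flat coordinate,
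$$
g=e^{2u}(dx^2+dy^2),\qquad B=e^{-2u}\begin{pmatrix}1&0\\0&-1\end{pmatrix},
$$
where $u=-\frac12\log\lambda$ is defined on all of $\Sigma^*$. The curvature of $g$ is $-e^{-2u}(u_{xx}+u_{yy})$, and by the Gauss equation it equals $-1-e^{-4u}$. Thus
$$
u_{xx}+u_{yy}=2\cosh 2u. \tag{1}
$$
In particular $u$ is real analytic. Since $u\ge0$ and $Z=\{u=0\}$, we have
$$
u=0\quad\text{and}\quad du=0\qquad\text{on }Z. \tag{2}
$$

**Lemma 1.** *The set $Z$ is a finite disjoint union of points and embedded real-analytic circles.*

*Proof.* Let $p\in Z$. By (1), one of $u_{xx}(p)$ and $u_{yy}(p)$ is nonzero, say the second. By the analytic implicit function theorem, $\{u_y=0\}$ is an embedded analytic arc near $p$. By (2), this arc contains all points of $Z$ near $p$. The restriction of $u$ to the arc is an analytic function of one variable, so it either has an isolated zero at $p$ or vanishes identically near $p$. Thus $Z$ is locally a point or an analytic arc. Since $Z$ is compact, the lemma follows. $\square$

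**Lemma 2.** *The set $Z$ contains no arc that is a straight segment in a flat coordinate.*

*Proof.* Suppose that it does. Rotate and translate the coordinate, which preserves (1), so that the segment is an interval of the $x$-axis around $0$. By (2), $u(x,0)=u_y(x,0)=0$. Differentiating $u_{yy}=2\cosh 2u-u_{xx}$ repeatedly in $y$ shows, by induction on $k$, that every $\partial_y^ku(x,0)$ is independent of $x$. Since $u$ is analytic, it depends only on $y$ near $0$.

Multiplying $u_{yy}=2\cosh2u$ by $2u_y$ and integrating from $y=0$ gives $u_y^2=2\sinh2u$. In other words,
$$
|du|_g^2=1-e^{-4u} \tag{3}
$$
on a nonempty open set. Both sides are analytic functions on the connected surface $\Sigma^*$, so (3) holds on all of $\Sigma^*$.

Hence $|du|_g<1$, and $u$ is bounded along every path of finite $g$-length in $\Sigma^*$. But $u\to+\infty$ at any zero of $q$, so $q$ has no zeros. Then $u$ attains a maximum on the compact surface $\Sigma^*=\Sigma$. At that point $u_{xx}+u_{yy}\le0$, contradicting (1). $\square$

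## 3. The holomorphic function

For a holomorphic function $h$ on an open subset of $\Sigma^*$, write $h''=d^2h/dz^2$. This does not depend on the choice of flat coordinate $z$.

**Lemma 3.** *There is a holomorphic function $h$ on a neighbourhood of $Z$ such that $\operatorname{Re}h''>0$ on $Z$.*

Locally $h=\int z\,dz$ works, but $z$ may drift as we go around a circle. The idea is to subtract the average drift from the integrand.

*Proof.* By Lemma 1, we can treat each component of $Z$ separately. At an isolated point, take $h=z^2/2$.

Let $\gamma:\mathbb R/L\mathbb Z\to Z$ parametrize a circle component by arclength. Continue a flat coordinate $z$ along $\gamma$, and let $\tau(s)=\frac{d}{ds}z(\gamma(s))$. Then $\tau:\mathbb R\to\mathbb C$ is analytic, $|\tau|=1$, and $\tau(s+L)=\varepsilon\tau(s)$ for a fixed sign $\varepsilon=\pm1$. Let
$$
m=\frac1{2L}\int_0^{2L}\tau(s)\,ds .
$$
Substituting $s+L$ for $s$ gives $\varepsilon m=m$. By Lemma 2, the unit vector $\tau$ is not constant, so
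$$
|m|<1 .
$$

The function $\tau-m$ is $2L$-periodic with mean zero, so it has a unique $2L$-periodic primitive $w$ with mean zero. Since $\varepsilon w(s+L)$ is also such a primitive, $w(s+L)=\varepsilon w(s)$. Therefore $w^2$ and $mw$ are $L$-periodic. As $mw$ has mean zero, the analytic function
$$
h(s)=\frac12\,w(s)^2+m\int_0^s w(\sigma)\,d\sigma \tag{4}
$$
is $L$-periodic too.

Now let $s$ be complex. For small $\delta>0$, the analytic embedding $\gamma$ extends to a biholomorphism from the annulus $\{|\operatorname{Im}s|<\delta\}/L\mathbb Z$ onto a neighbourhood of the circle, and $\tau,w,h$ extend holomorphically in $s$. Thus $h$ defines a holomorphic function near the circle. We have
$$
\frac{dz}{ds}=\tau,\qquad \frac{dh}{ds}=w(\tau-m)+mw=w\tau .
$$
It follows that
$$
\frac{dh}{dz}=w,\qquad h''=\frac{\tau-m}{\tau}=1-\frac m\tau .
$$
On the circle $|\tau|=1$, so $\operatorname{Re}h''\ge1-|m|>0$. $\square$

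## 4. Proof of the Theorem

Using a cutoff function, choose $f\in C^\infty(\Sigma)$ equal to $-\operatorname{Re}h$ near $Z$. Put
$$
X_t(p)=\exp_p\big(tf(p)\nu(p)\big).
$$
For small $t$ this is a graph in a tubular neighbourhood of $\Sigma$. It is therefore an embedding, and its image lies in the prescribed neighbourhood. Let $\nu_t$ be its unit normal, with $\nu_0=\nu$. Let $B_t$ be its shape operator and $\lambda_t^-\le\lambda_t^+$ its principal curvatures. A dot denotes $\partial_t$ at $t=0$.

We need the standard variation formula
$$
\dot B=\operatorname{Hess}_g f+f\,(B^2-\mathrm{Id}). \tag{5}
$$
To verify it, work locally in the hyperboloid model $\mathbb H^3\subset\mathbb R^{3,1}$ and write $X=X_0$, so that $\langle X,X\rangle=-1$ and $\dot X=f\nu$. Differentiating $\langle\nu_t,X_t\rangle=0$, $\langle\nu_t,dX_t\rangle=0$ and $\langle\nu_t,\nu_t\rangle=1$ gives $\dot\nu=fX-dX(\nabla f)$. Now differentiate $d\nu_t=-dX_t\circ B_t$ and take the part tangent to $\Sigma$. The result is $f\,\mathrm{Id}-\operatorname{Hess}_g f=fB^2-\dot B$, which is (5).

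Fix a point of $Z$ and a flat coordinate around it. By (2), $g$ agrees with $dx^2+dy^2$ to first order at this point, so $\operatorname{Hess}_g f$ is the ordinary Hessian there. Also $B^2=\mathrm{Id}$ there. Hence, at this point,
$$
B=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\dot B=\begin{pmatrix}f_{xx}&f_{xy}\\f_{xy}&f_{yy}\end{pmatrix}.
$$
The eigenvalues of $B$ are simple. So $\lambda_t^\pm(p)$ are smooth in $(p,t)$ near $Z\times\{0\}$, and on $Z$ their derivatives at $t=0$ are the diagonal entries of $\dot B$:
$$
\dot\lambda^+=f_{xx}=-\operatorname{Re}h''<0,\qquad
\dot\lambda^-=f_{yy}=\operatorname{Re}h''>0 .
$$

Since $Z$ is compact, there are an open set $U\supset Z$ and $t_0>0$ such that $\partial_t\lambda_t^+<0<\partial_t\lambda_t^-$ on $U\times[0,t_0]$. For $0<t\le t_0$ we obtain
$$
-1\le\lambda_0^-<\lambda_t^-\le\lambda_t^+<\lambda_0^+\le1\qquad\text{on }U .
$$
On the compact set $\Sigma\setminus U$ we have $|\lambda_0^\pm|<1$, so by continuity $|\lambda_t^\pm|<1$ there for all small $t$. Thus, for every sufficiently small $t>0$, the closed embedded surface $X_t(\Sigma)$ has principal curvatures in $(-1,1)$. $\blacksquare$

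**Remark.** The inequality $|m|<1$ is also necessary for such a variation to exist. If $|m|=1$ on a circle, then $\tau=a+ib$ is constant. For any smooth $f$, the function $af_x-bf_y$ is then periodic along the circle, with derivative $a^2f_{xx}-b^2f_{yy}$. So $f_{xx}<0<f_{yy}$ cannot hold along the whole circle. Formula (4) therefore succeeds on exactly those circles on which these inequalities can be solved at all.
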